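# A short proof of the duopoly theorem for constant sum congestion games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Singhal, Kavitha and Nair studied Erlang-B service providers who pool servers and compete for a market of fixed size. They showed that, apart from one corner case, only duopolies withstand mergers and splits, and they identified the stable duopolies in heavy and light traffic. We give a short, self-contained proof of these results. The duopoly theorem follows from the monotonicity of a single function, the load per server at a given blocking probability. The traffic results follow from manipulating finite sums, with no analytic continuation, differentiation or asymptotic expansion. The proof also yields explicit thresholds. With $N$ servers in total, the heavy traffic conclusion holds once the offered load is at least $N^2$, and the light traffic conclusion holds once it is at most $N^{-N/2}$.

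*Subject Classification:* Games: cooperative. Queues: loss systems.

## 1. Introduction

A large loss system can accept more traffic per server than a small one at the same quality of service. Providers therefore have a reason to pool their servers. If the market has a fixed size, however, a coalition gains only what its rivals lose, and a merger of all providers gains nothing.

Singhal, Kavitha and Nair (2023), henceforth SKN, modelled this situation as a partition form game. Their main result is that, when deviations are limited to mergers and splits, a stable duopoly always exists and essentially nothing else is stable (their Theorems 3–6). They complete it by determining the stable duopolies in heavy and light traffic (their Theorems 8 and 9).

Most of the work in their proof goes into the customer equilibrium. Its existence is obtained by induction on the number of coalitions, together with the maximum theorem. The heavy traffic result takes five lemmas, which extend the Erlang formula to real capacities, differentiate the equilibrium implicitly, and control Taylor expansions of the resulting integrals. In this paper, we take the common blocking probability as the only unknown and measure all loads per server. None of that machinery is then needed.

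### Our contributions

- We reduce the customer equilibrium to one monotone scalar equation, from which all the required economies of scale follow (Section 2).

- We prove the duopoly theorem under both stability notions of SKN, with a necessary and sufficient condition for a duopoly to be stable at any load (Section 3). Their impossibility theorem for unrestricted blocking comes out of the same argument. Two statements in their Theorem 6 need a qualification, and we prove the exact versions.

- We derive the heavy traffic result by summing a two-term recursion, and the light traffic result by comparing two sums term by term (Section 4). The thresholds are explicit, and the heavy traffic threshold is asymptotically within a factor of two of the best possible.

No result of SKN, and no external property of the Erlang formula, is assumed. We do not revisit their separate result on Shapley payoffs for three and four providers.

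### Related Literature

Our argument draws on two lines of work.

*Coalition formation among providers:* The model, the stability notions and the statements reproved here are due to SKN; a preliminary version is Singhal et al. (2021). We know of no other proof. We keep their idea of studying the per-server load in a duopoly, and their choice of blocking coalitions, namely complements of one coalition or of one provider. The sufficiency half of our stability criterion refines their Lemma 1. The argument for Theorem 2(iii) is the classical one showing that an essential constant sum game has an empty core (see Owen 1995). For pooling with dedicated customers, see Karsten et al. (2015).

*Properties of the Erlang formula:* It is classical that blocking decreases when servers and load grow in proportion (see Smith and Whitt 1981). The finite sum for the reciprocal of the blocking probability is also standard (see Jagerman 1974). The identity in our Lemma 1 restates the familiar equality between carried load and the mean number of busy servers. Related bounds on the formula and its inverse appear in Harel (1988) and Berezner et al. (1998). Our estimate (12) is a non-asymptotic counterpart of the limit in Lemma 6 of SKN.

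## 2. Model and Preliminaries

We first recall the model of SKN, and then state the properties of the customer equilibrium that drive the analysis.

### 2.1. System model

The set of providers is $\mathcal N=\{1,\dots,n\}$, with $n\ge2$. Provider $i$ owns $N_i$ identical servers, where $N_1\ge\dots\ge N_n\ge1$. A coalition is a nonempty set $C\subseteq\mathcal N$. We write $N_C=\sum_{i\in C}N_i$ and $N=N_{\mathcal N}$.

Requests arrive as a Poisson process of rate $\Lambda>0$. We take the mean service time as the unit of time; for a general service rate $\mu$, replace $\Lambda$ by $\Lambda/\mu$ in all thresholds. Each coalition runs its servers as one loss system. With $k$ servers and arrival rate $a$, its blocking probability is

$$
B(k,a)=\frac{a^k/k!}{\sum_{j=0}^k a^j/j!}.
$$

### 2.2. User behavior: Wardrop equilibrium

Let $\mathcal P$ be a partition of $\mathcal N$. A *Wardrop equilibrium* is a vector of nonnegative rates $(\lambda_C^{\mathcal P})_{C\in\mathcal P}$, with sum $\Lambda$, such that $B(N_C,\lambda_C^{\mathcal P})$ is the same for all $C\in\mathcal P$. The rate that a coalition $Q$ can guarantee for itself is

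$$
\underline\lambda_Q=\min_{\mathcal P':\,Q\in\mathcal P'}\lambda_Q^{\mathcal P'}.
$$

For an integer $1\le k\le N-1$, let $\Psi(k)$ be the equilibrium rate *per server* of a system with $k$ servers whose only rival has $N-k$ servers. Thus

$$
k\Psi(k)+(N-k)\Psi(N-k)=\Lambda. \tag{1}
$$

The following theorem collects what we need (proof in Appendix A).

**Theorem 1.** *Every partition has a unique Wardrop equilibrium. Its rates are positive, continuous and strictly increasing in $\Lambda$. Moreover:*

*(i) If $Q\in\mathcal P$ and $|\mathcal P|\ge3$, then $\lambda_Q^{\mathcal P}>\lambda_Q^{\{Q,\,\mathcal N\setminus Q\}}$. Consequently, every coalition $Q\ne\mathcal N$ satisfies*

$$
\underline\lambda_Q=\lambda_Q^{\{Q,\,\mathcal N\setminus Q\}}=N_Q\Psi(N_Q)=\Lambda-\underline\lambda_{\mathcal N\setminus Q}. \tag{2}
$$

*(ii) $\Psi(k)-\Lambda/N$ has the same sign as $k-N/2$.*

*(iii) If $q<k$ and $q\le N/2$, then $\Psi(q)<\Psi(k)$.*

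Statement (i) says that a coalition does worst against united opponents. Statement (iii) is what prevents the smaller side of a duopoly from splitting. SKN use this fact in proving their Theorem 5, but the comparison with $\Lambda/N$ that they invoke does not by itself imply it, so we supply a proof.

### 2.3. Coalition formation game

The worth of $C\in\mathcal P$ is $\lambda_C^{\mathcal P}$. For $\Phi=(\phi_1,\dots,\phi_n)\in\mathbb R_+^n$, write $\phi(Q)=\sum_{i\in Q}\phi_i$. We call $\Phi$ *consistent* with $\mathcal P$ if $\phi(C)=\lambda_C^{\mathcal P}$ for every $C\in\mathcal P$. The pair $(\mathcal P,\Phi)$ is then a *configuration*. The *proportional* payoff vector $\Phi_p$ pays $N_i\lambda_C^{\mathcal P}/N_C$ to each $i\in C\in\mathcal P$. We write $\phi_p(Q)$ for its total over $Q$.

## 3. Blocking and Stable Configurations

### 3.1. Notions of blocking

Fix a configuration $(\mathcal P,\Phi)$. A *merger* is a union of two or more members of $\mathcal P$. A *split* is a nonempty proper subset of one member. SKN consider three rules.

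**GB-PA rule** (general blocking, perfect assessment). A coalition $Q\notin\mathcal P$ blocks if $\underline\lambda_Q>\phi(Q)$.

**RB-PA rule** (restricted blocking, perfect assessment). A merger or split $Q$ blocks if $\underline\lambda_Q>\phi(Q)$.

**RB-IA rule** (restricted blocking, imperfect assessment). A merger or split $Q$ blocks if both

$$
\underline\lambda_Q>\phi_p(Q) \tag{3}
$$

and

$$
\lambda_Q^{\hat{\mathcal P}}>\phi(Q), \tag{4}
$$

where $\hat{\mathcal P}$ consists of $Q$ and the nonempty sets $C\setminus Q$, $C\in\mathcal P$.

A configuration is *stable* under a rule if nothing blocks it. A *partition* is stable if it is stable with every consistent payoff vector.

Since $\lambda_Q^{\hat{\mathcal P}}\ge\underline\lambda_Q$, the definitions give the following observation.

> (★) If a merger or split $Q$ satisfies $\underline\lambda_Q>\phi_p(Q)\ge\phi(Q)$, then it blocks under both restricted rules.

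### 3.2. The duopoly theorem

We write a duopoly as $\mathcal P=\{C_1,C_2\}$ with $N_{C_1}\ge N_{C_2}$. Let $\mathbb C^*$ be the set of coalitions $C\ne\mathcal N$ that maximize $\Psi(N_C)$. Let $\mathscr P$ be the set of duopolies for which no $Q\subsetneq C_1$ has $N_Q>N/2$. The main result is the following (proof in Appendix B).

**Theorem 2.**

*(i) No configuration with three or more coalitions is stable under RB-IA or RB-PA.*

*(ii) Under RB-IA, the grand coalition is part of a stable configuration if and only if $N_1\ge N/2$. In that case, it is stable with every consistent $\Phi$ such that*

$$
\phi_1\ge\max\{\underline\lambda_Q:\ 1\in Q\subsetneq\mathcal N\}. \tag{5}
$$

*(iii) Let $n\ge3$. No configuration involving the grand coalition is stable under RB-PA, and no configuration at all is stable under GB-PA.*

*(iv) A duopoly $\mathcal P$ is a stable partition under RB-IA if and only if $(\mathcal P,\Phi_p)$ is stable under RB-PA. Both are equivalent to*

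$$
\Psi(N_Q)\le\Psi(N_{C_1})\quad\text{for all }Q\subsetneq C_1\text{ with }N_Q>N/2. \tag{6}
$$

*This condition holds if $\mathcal P$ has a member in $\mathbb C^*$, and also if $\mathcal P\in\mathscr P$. In particular, a stable duopoly always exists.*

*(v) A duopoly is stable under RB-PA for all consistent payoff vectors in some neighbourhood of $\Phi_p$ if and only if every inequality in (6) is strict. At least one duopoly has this property.*

Theorem 2 contains Theorems 2–6 of SKN, with two qualifications to their Theorem 6, both of which are necessary.

First, the RB-PA statement about the grand coalition requires $n\ge3$. For $n=2$, the payoffs $\phi_i=\underline\lambda_{\{i\}}$ are stable, as SKN themselves note in discussing GB-PA.

Second, SKN assert the neighbourhood property for every duopoly that is a stable partition under RB-IA. By (v), it fails exactly when (6) contains a tie. Section 4.3 shows that ties occur.

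## 4. Stable Duopolies: Heavy and Light Traffic

Condition (6) reduces the stability of a duopoly to the behaviour of $\Psi$ above $N/2$. We now show that $\Psi$ increases there in heavy traffic and decreases there in light traffic.

### 4.1. Heavy Traffic

The first result is Theorem 8 of SKN with an explicit threshold (proof in Appendix B).

**Theorem 3.** *If $\Lambda\ge N^2$, then $\Psi$ is strictly increasing on $\{1,\dots,N-1\}$. Hence every duopoly $\mathcal P$ is a stable partition under RB-IA, and $(\mathcal P,\Phi_p)$ is stable under RB-PA.*

The reason is simple. At blocking probability $b$, a system with $k$ servers has load $1/(1-b)-m/k$ per server, where $m$ is the mean number of idle servers found by an admitted customer. In heavy traffic, $m$ is close to one. Each coalition thus bears a nearly fixed loss, which a larger coalition spreads over more servers.

### 4.2. Light Traffic

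The second result is Theorem 9 of SKN, again with an explicit threshold (proof in Appendix B).

**Theorem 4.** *If $\Lambda\le N^{-N/2}$, then $\Psi(q)>\Psi(k)$ whenever $N/2<q<k\le N-1$. Hence a duopoly $\mathcal P$ is a stable partition under RB-IA if and only if $\mathcal P\in\mathscr P$. The same condition characterizes the stability of $(\mathcal P,\Phi_p)$ under RB-PA.*

Here a bare majority of the servers already attracts most of the market, so further servers only dilute the payoff per server.

### 4.3. An example with a tie

Take $(N_1,N_2,N_3)=(3,1,1)$ and $\mathcal P=\{\{1,2\},\{3\}\}$. Condition (6) reads $\Psi(3)\le\Psi(4)$. By Theorems 3 and 4, the difference $\Psi(4)-\Psi(3)$ is positive at $\Lambda=25$ and negative at $\Lambda=5^{-5/2}$. By continuity, it vanishes at some intermediate load. At that load, $\mathcal P$ is a stable partition under RB-IA. Under RB-PA, however, provider 1 blocks as soon as its payoff falls below its proportional share.

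## 5. Conclusions and Future Work

The proofs of Theorems 1 and 2 use only that the load per server at a given blocking probability increases with the number of servers, and increases continuously from $0$ to $\infty$ with the blocking probability. They therefore apply to any congestion model with these properties. The Erlang formula is needed only to verify them and to treat the two traffic regimes.

It remains open whether the set of stable duopolies grows monotonically with $\Lambda$, as it does in a numerical example of SKN. By (6), this is a question about how often $\Psi(q)$ and $\Psi(k)$ can cross as $\Lambda$ varies.

## Appendix A. Proof of Theorem 1

Write $(k)_j=k(k-1)\cdots(k-j+1)$, with $(k)_0=1$. Reversing the order of summation in the Erlang formula gives

$$
\frac1{B(k,a)}=\sum_{j=0}^k\frac{(k)_j}{a^j}. \tag{7}
$$

In terms of the load per server $\rho=a/k$, this becomes

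$$
\frac1{B(k,k\rho)}=\sum_{j=0}^k w_j,\qquad w_j=\rho^{-j}\prod_{i=0}^{j-1}\Big(1-\frac ik\Big). \tag{8}
$$

As $\rho$ runs over $(0,\infty)$, the sum decreases continuously and strictly from $\infty$ to $1$. For fixed $\rho$, it is strictly increasing in $k$, since raising $k$ decreases no term and adds a positive one.

Hence, for each $b\in(0,1)$, there is a unique $r(k,b)>0$ with $B(k,k\,r(k,b))=b$. This function is **strictly increasing in both $k$ and $b$**, and $r(k,\cdot)$ maps $(0,1)$ continuously onto $(0,\infty)$.

**Existence and uniqueness.** An equilibrium with common blocking probability $b$ has rates $\lambda_C^{\mathcal P}=N_C\,r(N_C,b)$. Equilibria thus correspond to solutions of

$$
\sum_{C\in\mathcal P}N_C\,r(N_C,b)=\Lambda. \tag{9}
$$

The left side increases continuously and strictly from $0$ to $\infty$. So the solution is unique, and it is continuous and strictly increasing in $\Lambda$. The same then holds for the rates.

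This argument applies to any list of capacities. Let $b_k=b_{N-k}$ be the solution for the two capacities $k$ and $N-k$, so that $\Psi(k)=r(k,b_k)$.

**Proof of part (i).** Merge all coalitions other than $Q$. Each of their servers now belongs to a strictly larger coalition, so the left side of (9) strictly increases at every $b$. The solution $b$ therefore strictly decreases, and so does the rate $N_Q\,r(N_Q,b)$ of $Q$. Equation (2) follows from this and (1). ∎

**Proof of part (ii).** The difference $\Psi(k)-\Psi(N-k)=r(k,b_k)-r(N-k,b_k)$ has the sign of $k-N/2$. By (1), $\Lambda/N$ is an average of $\Psi(k)$ and $\Psi(N-k)$ with positive weights. ∎

**Proof of part (iii).** If $k>N/2$, use part (ii). Let $q<k\le N/2$, and suppose that $\Psi(q)\ge\Psi(k)$. Monotonicity of $r$ forces $b_q>b_k$, and hence $\Psi(N-q)>\Psi(N-k)\ge\Psi(k)$. Applying (1) twice,

$$
\Lambda=q\Psi(q)+(k-q)\Psi(N-q)+(N-k)\Psi(N-q)>k\Psi(k)+(N-k)\Psi(N-k)=\Lambda,
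$$

which is a contradiction. ∎

## Appendix B. Remaining proofs

**Proof of Theorem 2.**

*(i)* Pick $C\in\mathcal P$, and consider the merger $Q=\mathcal N\setminus C$. By Theorem 1(i),

$$
\underline\lambda_Q=\Lambda-\underline\lambda_C>\Lambda-\lambda_C^{\mathcal P}=\phi_p(Q)=\phi(Q).
$$

So $Q$ blocks, by (★).

*(ii)* Suppose $N_1<N/2$. Since the payoffs sum to $\Lambda$, some $i$ has $\phi_i\ge N_i\Lambda/N$. The split $Q=\mathcal N\setminus\{i\}$ has $N_Q>N/2$. By (2) and Theorem 1(ii),

$$
\underline\lambda_Q>N_Q\Lambda/N=\phi_p(Q)\ge\phi(Q).
$$

So $Q$ blocks, by (★).

Suppose instead that $N_1\ge N/2$ and that (5) holds, as it does for $\Phi=(\Lambda,0,\dots,0)$. A split $Q$ without provider 1 has $N_Q\le N/2$, so it fails (3) by Theorem 1(ii). A split with provider 1 fails (4), because $\lambda_Q^{\hat{\mathcal P}}=\underline\lambda_Q\le\phi_1\le\phi(Q)$.

*(iii)* Let $(\mathcal P,\Phi)$ be any configuration. Theorem 1(i), applied to the partition into $n\ge3$ singletons, gives $\sum_i\underline\lambda_{\{i\}}<\Lambda=\sum_i\phi_i$. Choose $i$ with $\underline\lambda_{\{i\}}<\phi_i$, and put $Q=\mathcal N\setminus\{i\}$. By (2),

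$$
\underline\lambda_Q=\Lambda-\underline\lambda_{\{i\}}>\Lambda-\phi_i=\phi(Q).
$$

This inequality rules out $Q\in\mathcal P$, so $Q$ blocks under GB-PA. If $\mathcal P=\{\mathcal N\}$, then $Q$ is a split, and it also blocks under RB-PA.

*(iv)* If a merger or split satisfies (3), it blocks $(\mathcal P,\Phi_p)$ under both restricted rules, by (★). If none does, then $\mathcal P$ is a stable partition under RB-IA and $(\mathcal P,\Phi_p)$ is stable under RB-PA, by definition. It thus suffices to determine when (3) can hold.

The only merger is $\mathcal N$, for which both sides of (3) equal $\Lambda$. For a split $Q\subsetneq C\in\mathcal P$, equation (2) gives

$$
\underline\lambda_Q-\phi_p(Q)=N_Q\big(\Psi(N_Q)-\Psi(N_C)\big). \tag{10}
$$

By Theorem 1(iii), this is strictly negative when $N_Q\le N/2$, which covers every split of $C_2$. The remaining splits are those in (6). This proves the equivalence.

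If $\mathcal P\in\mathscr P$, then (6) is vacuous. If $\mathcal P$ has a member in $\mathbb C^*$, then $C_1\in\mathbb C^*$, since $\Psi(N_{C_1})\ge\Psi(N_{C_2})$; so (6) holds. Finally, $\mathbb C^*$ is nonempty because there are finitely many coalitions.

*(v)* If all inequalities in (6) are strict, then (10) is negative for each of the finitely many splits. So $\underline\lambda_Q<\phi(Q)$ for all splits $Q$ and all $\Phi$ near $\Phi_p$. The merger $\mathcal N$ never blocks.

Otherwise, some $Q\subsetneq C_1$ has $\underline\lambda_Q\ge\phi_p(Q)$. Starting from $\Phi_p$, whose entries are positive, move an arbitrarily small amount from a member of $Q$ to a member of $C_1\setminus Q$. Then $Q$ blocks.

For the last claim, take $C\in\mathbb C^*$ with the fewest servers. Theorem 1(ii) gives $N_C\ge N/2$. With $C_1=C$, every inequality in (6) is strict. ∎

**Proof of Theorem 3.** By Theorem 2(iv), only the monotonicity of $\Psi$ needs proof. We may assume $N\ge3$.

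Fix $k$, and put $t=1/(1-b_k)$. Lemma 1 below, applied to each side of the duopoly, gives

$$
\Psi(k)=t-\frac mk,\qquad \Psi(N-k)=t-\frac{m'}{N-k},
$$

where $1\le m\le k$ and $1\le m'\le N-k$. By (1), $Nt=\Lambda+m+m'$. Therefore

$$
\Psi(k)=\frac{\Lambda+m'}N-\Big(\frac1k-\frac1N\Big)m. \tag{11}
$$

Both loads per server are at least $t-1>\Lambda/N-1\ge N-1$. The last inequality of Lemma 1 then gives

$$
1\le m,\,m'<M:=1+\frac1{N-2}.
$$

Substitute these bounds into (11). With $c=(\Lambda+1+M)/N$, which does not depend on $k$, we obtain

$$
c-\frac Mk<\Psi(k)<c-\frac1k\qquad(1\le k\le N-1). \tag{12}
$$

For $k\le N-2$ we have $M\le(k+1)/k$, and so

$$
\Psi(k)<c-\frac1k\le c-\frac M{k+1}<\Psi(k+1).\qquad∎
$$

**Lemma 1.** *Let $\rho=r(k,b)$. With $w_j$ as in (8), set $S=\sum_{j=1}^k w_j$ and $m=S^{-1}\sum_{j=1}^k jw_j$. Then*

$$
\rho=\frac1{1-b}-\frac mk,\qquad 1\le m\le k,\qquad(\rho-1)(m-1)\le1.
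$$

*Proof.* As $m$ is a weighted average of $1,\dots,k$, it lies in $[1,k]$. By (8), $1+S=1/b$. Setting $w_{k+1}=0$, we have

$$
\rho\,w_{j+1}=\Big(1-\frac jk\Big)w_j\qquad(0\le j\le k).
$$

Summing over $j$ gives $\rho S=1+S-mS/k$. This is the first claim, since $(1+S)/S=1/(1-b)$. Multiplying by $j$ before summing gives $\rho(m-1)S\le mS$, which rearranges to the last claim. ∎

**Proof of Theorem 4.** Let $N/2<q<k\le N-1$. Put $p=N-q\le q-1$ and $x=\Lambda/(q+1)$. For $0\le j\le p$ we have $xq^j\le\Lambda N^{N/2}\le1$, and hence

$$
\frac{(q)_{j+1}}{(qx)^{j+1}}=\frac1{xq^j}\cdot\frac{(q-1)_j}{x^j}\ge\frac{(p)_j}{x^j}.
$$

Summing over $j$ and using (7) gives $1/B(q,qx)\ge1+1/B(p,x)$. So when $\Lambda$ is divided as $qx+x$, the system with $q$ servers has the strictly smaller blocking probability. Blocking increases with load, so this system receives more than $qx$ in equilibrium. Thus

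$$
\Psi(q)>\frac\Lambda{q+1}\ge\frac\Lambda k>\Psi(k),
$$

where the last step uses (1). Condition (6) therefore holds exactly when it is vacuous, that is, when $\mathcal P\in\mathscr P$. Theorem 2(iv) completes the proof. ∎

**Remark (sharpness of the heavy traffic threshold).** This remark is not used above. Fix $0<\gamma<1/2$, take $N$ providers with one server each, and let $\Lambda=\gamma N^2$ with $N\to\infty$. Write $m_k$ for the value of $m$ in Lemma 1 at $b=b_k$.

Directly from the definition, $m_1=1$ and $m_2=1+1/(2\Psi(2)+1)$. By Theorem 1(ii), $\Psi(2)\le\gamma N$, while $\Psi(N-1)$ and $\Psi(N-2)$ exceed $\gamma N$. Lemma 1 then shows that $m_{N-1}$ and $m_{N-2}$ tend to $1$. By (11),

$$
N\big(\Psi(N-2)-\Psi(N-1)\big)=\frac1{2\Psi(2)+1}-\frac{2m_{N-2}}{N-2}+\frac{m_{N-1}}{N-1}\ge\frac1N\Big(\frac1{2\gamma}-1-o(1)\Big).
$$

This is positive for large $N$, so the duopoly with capacities $N-1$ and $1$ violates (6). Hence $N^2$ cannot be replaced by $\gamma N^2$ in Theorem 3.
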